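\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Decoupling for quadratic Weyl sums]{A short proof of decoupling for the quadratic Weyl sums in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bourgain--Demeter decoupling theorem for the surface $(s,t,s^2,t^2,st)$. The Brascamp--Lieb, Kakeya and restriction theory of the earlier proofs is replaced by the Loomis--Whitney inequality in three variables.
\end{abstract}
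\maketitle

\section{Introduction}

Consider the surface in $\R^5$ parametrized by
$$\Phi(s,t)=(s,t,s^2,t^2,st),\qquad (s,t)\in[0,1]^2,$$
and its extension operator
$$Eg(x)=\int_{[0,1]^2}g(\xi)\,e(x\cdot\Phi(\xi))\,d\xi,\qquad e(z)=e^{2\pi iz}.$$
To a ball $B\subset\R^5$ with center $x_B$ and radius $N$ we attach the weight and the norms
$$w_B(x)=\Big(1+\frac{|x-x_B|}{N}\Big)^{-100},\qquad \|F\|_{L^p(w_B)}=\Big(\int_{\R^5}|F|^pw_B\Big)^{1/p}.$$
Put $\gamma_p=\frac12-\frac1p$ for $2\le p\le 8$, and $\gamma_p=1-\frac5p$ for $p\ge8$. This note gives a new proof of the following theorem of Bourgain and Demeter.

\begin{theorem}\label{main}
Let $2\le p<\infty$, $\epsilon>0$ and $N\ge1$. Let $\Delta$ range over a finitely overlapping cover of $[0,1]^2$ by squares of side $N^{-1/2}$, and let $g=\sum_\Delta g_\Delta$, where $g_\Delta\in L^1([0,1]^2)$ is supported in $\Delta$. Then for every ball $B\subset \R^5$ of radius $N$,
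$$\|Eg\|_{L^p(w_B)}\lesssim_{\epsilon,p}N^{\gamma_p+\epsilon}\Big(\sum_\Delta\|Eg_\Delta\|_{L^p(w_B)}^p\Big)^{1/p}.$$
\end{theorem}

When the squares form a partition we have $g_\Delta=g1_\Delta$, and this is Theorem 1.1 of \cite{BD}. Overlapping squares are discussed in Remark \ref{overlap}. The case $p=\infty$ is the triangle inequality, and it is noted in \cite{BD} that $\gamma_p$ cannot be lowered. Everything follows from the case $p=8$.

\medskip

The argument in \cite{BD} is $10$-linear. It verifies the Brascamp--Lieb finiteness condition of \cite{BCCT}, deduces a multilinear Kakeya inequality and then a multilinear restriction theorem, and feeds the latter into an induction on scales. The later version \cite{BD2} lets the degree of multilinearity grow and appeals to \cite{BBFL}. The theorem is also a special case of the general results in \cite{GZ}, \cite{GZK}, \cite{GOZZK}, which again rest on Brascamp--Lieb inequalities of Kakeya type. Proofs that avoid such inequalities are known for the parabola \cite{Li}, the moment curve \cite{GLYZK} and the paraboloid in $\R^3$ \cite{OR}. We know of no earlier one for $\Phi$.

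Our proof is $4$-linear. It studies the integrals
$$\int_{\R^5}|f_{\tau_1}|^2|f_{\tau_2}|^2|f_{\tau_3}|^2|f_{\tau_4}|^2,$$
where $f_{\tau_j}$ has its frequencies above a small square $\tau_j$, and no line meets three of the squares. The number four helps in three ways. First, each factor appears squared, so after using $L^2$ orthogonality we can multiply out and return to integrals of the same form. Only one tangent plane per factor is ever present, and no Kakeya inequality is needed. Second, the inequality that we need for four tangent planes becomes the Loomis--Whitney inequality once two of the five variables are frozen (Section \ref{s:LW}). Third, the non-transverse quadruples can be counted directly (Section \ref{s:count}). Apart from H\"older's inequality and basic facts about the Fourier transform, the only result we quote is the Riesz--Thorin theorem.

The framework is borrowed. The splitting into a transverse and a non-transverse term is due to Bourgain and Guth \cite{BG}, and the trivial treatment of the non-transverse term follows \cite{BD}. Proposition \ref{double} is a version for single squares of the two-scale inequality in \cite{BD3}, \cite{BD}, and it is iterated in the same spirit. The use of one frequency cap per factor, with Fubini's theorem along normal directions, comes from \cite{Li}, \cite{GLYZK}, which were inspired by Wooley's efficient congruencing. The formulation with parallelepipeds is as in \cite{GZK}, \cite{GOZZK}. Splitting a Brascamp--Lieb inequality along a subspace is a standard device, see \cite{BCCT}. What we believe to be new is the use of exactly four squares, together with Lemmas \ref{LW} and \ref{count}.

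\section{The number theoretical consequence}

For completeness we recall how Theorem \ref{main} gives the bound conjectured in \cite{PPW} and proved in \cite{BD}. Nothing later depends on this section. Let $J_s(N)$ count the solutions of
$$\Phi(z_1)+\dots+\Phi(z_s)=\Phi(z_{s+1})+\dots+\Phi(z_{2s}),\qquad z_i\in\{1,\dots,N\}^2.$$

\begin{corollary}
For all integers $s,N\ge1$ we have $J_s(N)\lesssim_{\epsilon,s}N^\epsilon(N^{2s}+N^{4s-8})$.
\end{corollary}

\begin{proof}
Use Theorem \ref{main} with $p=2s$, the ball $B=B(0,N^2)$ and the partition into squares of side $1/N$. Let each $g_\Delta$ tend to the unit mass at the upper right corner of $\Delta$. In the limit, $S(x)=\sum_ze(x\cdot\Phi(z/N))$ satisfies $\int|S|^{2s}w_B\lesssim_{\epsilon,s}N^{4s\gamma_{2s}+12+\epsilon}$. The integral of $|S|^{2s}$ over $[0,N^2]^5$ equals $N^{10}J_s(N)$, and $w_B\gtrsim1$ on this cube.
\end{proof}

\section{Transversality and the Loomis--Whitney inequality}\label{s:LW}

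From now on $K=2^k$, with $k$ a positive integer that will be chosen in Section \ref{s:proof}. Implicit constants depend on $K$ only where this is indicated.

\begin{definition}
Four points in $[0,1]^2$ are \emph{transverse} if any three of them span a triangle of area at least $\frac12K^{-2}$. Four squares are \emph{transverse} if every choice of one point from each is transverse.
\end{definition}

Transverse squares are pairwise disjoint, and they remain transverse when replaced by subsquares.

For $a\in\R^2$ let $\pi_a:\R^5\to\R^2$ be the transpose of the derivative $\Phi'(a)$, that is,
$$\pi_ax=\begin{pmatrix}x_1\\x_2\end{pmatrix}+A_xa,\qquad A_x=\begin{pmatrix}2x_3&x_5\\x_5&2x_4\end{pmatrix}.$$
The kernel of $\pi_a$ is the three dimensional normal space to the surface at $\Phi(a)$.

\begin{lemma}\label{LW}
If $a_1,\dots,a_4$ are transverse, then for all measurable $G_j:\R^2\to[0,\infty)$,
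$$\int_{\R^5}\prod_{j=1}^4G_j(\pi_{a_j}x)\,dx\lesssim_K\prod_{j=1}^4\|G_j\|_1^{1/2}\|G_j\|_4^{1/2}.$$
\end{lemma}

\begin{proof}
Any two of the vectors $v_j=a_j-a_1$, $j=2,3,4$, form a basis of $\R^2$. Put
$$u=\pi_{a_1}x,\qquad y_{ij}=v_i\cdot A_xv_j=y_{ji}\quad(i\ne j),$$
so that $\pi_{a_j}x=u+A_xv_j$. The pair $(y_{23},y_{24})$ is an invertible linear function of $A_xv_2$. The same holds for $(y_{23},y_{34})$ and $A_xv_3$, and for $(y_{24},y_{34})$ and $A_xv_4$. In particular $y_{23}=y_{24}=y_{34}=0$ forces $A_x=0$, so $(u,y_{23},y_{24},y_{34})$ are linear coordinates on $\R^5$. The transverse quadruples of points form a compact set, so the Jacobians of all these changes of variables have size $\sim_K1$.

For fixed $u$, the product of the last three factors therefore has the form
$$F_2(y_{23},y_{24})\,F_3(y_{23},y_{34})\,F_4(y_{24},y_{34}),\qquad \|F_j\|_2\sim_K\|G_j\|_2.$$
By Cauchy--Schwarz, first in $y_{34}$ and then in $(y_{23},y_{24})$, its integral over $\R^3$ is at most $\|F_2\|_2\|F_3\|_2\|F_4\|_2$. This is the Loomis--Whitney inequality \cite{LW}. Multiplying by $G_1(u)$ and integrating in $u$ gives
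$$\int_{\R^5}\prod_{j=1}^4G_j(\pi_{a_j}x)\,dx\lesssim_K\|G_1\|_1\|G_2\|_2\|G_3\|_2\|G_4\|_2.$$
Any of the four points can play the role of $a_1$. The geometric mean of the four resulting bounds is $\prod_j\|G_j\|_1^{1/4}\|G_j\|_2^{3/4}$. It remains to use $\|G_j\|_2\le\|G_j\|_1^{1/3}\|G_j\|_4^{2/3}$.
\end{proof}

\section{The counting argument}\label{s:count}

Let $\cP_m$ be the collection of closed dyadic squares of side $2^{-m}$ in $[0,1]^2$, and let $\cP_m(\tau)$ consist of those contained in $\tau$. We write $\sum^*$ for a sum over the transverse quadruples $(\tau_1,\dots,\tau_4)$ from $\cP_k$, and $|c|_q$ for the $\ell^q$ norm of a sequence $c$.

\begin{lemma}\label{count}
For all nonnegative numbers $c=(c_\tau)_{\tau\in\cP_k}$,
$$|c|_1^6\,|c|_2^2\lesssim K^6|c|_8^8+K^8\sideset{}{^*}\sum\prod_{j=1}^4c_{\tau_j}^2.$$
\end{lemma}

\begin{proof}
Given $\tau,\tau'\in\cP_k$, let $S(\tau,\tau')$ be the set of squares in $\cP_k$ that come within $1/K$ of a segment joining $\tau$ to $\tau'$. There are $O(K)$ such squares, so H\"older's inequality gives
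$$\sum_{\sigma\in S(\tau,\tau')}c_\sigma\lesssim K^{7/8}|c|_8.$$

Consider a possibly degenerate triangle with area less than $\frac12K^{-2}$. Let $\ell$ be the length of its longest side, and $h$ the distance from that side to the remaining vertex. Then $h^2\le h\ell<K^{-2}$. Thus every non-transverse quadruple has $\tau_l\in S(\tau_i,\tau_j)$ for some distinct indices $i,j,l$. Expanding $|c|_1^4$ and summing over $\tau_l$ first, we find
$$|c|_1^4\le\sideset{}{^*}\sum\prod_{j=1}^4c_{\tau_j}+CK^{7/8}|c|_8|c|_1^3.$$

If $|c|_1\le2CK^{7/8}|c|_8$, we use $|c|_2\le|c|_1^{3/7}|c|_8^{4/7}$ to get
$$|c|_1^6|c|_2^2\le|c|_1^{48/7}|c|_8^{8/7}\lesssim K^6|c|_8^8.$$
Otherwise $|c|_1^4\le2\sum^*\prod_jc_{\tau_j}$. Since there are at most $K^8$ quadruples, Cauchy--Schwarz then gives $|c|_1^6|c|_2^2\le|c|_1^8\le4K^8\sum^*\prod_jc_{\tau_j}^2$.
\end{proof}

\section{Orthogonality and local constancy}

For a dyadic square $\theta=b+[0,\delta]^2$ define an affine map of $\R^5$ and a parallelepiped by
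$$L_\theta(\xi,\zeta)=\Phi(b)+\delta\Phi'(b)\xi+\delta^2(0,\zeta)\quad(\xi\in\R^2,\ \zeta\in\R^3),\qquad U_\theta=L_\theta([-3,3]^5).$$
Taylor's formula gives $L_\theta\Phi(\xi)=\Phi(b+\delta\xi)$, and this identity determines the affine map $L_\theta$. Hence, if $\tau\in\cP_m$ and $\theta\in\cP_n(\tau)$, then
\begin{equation}\label{group}
L_\theta=L_\tau\circ L_{\theta'},
\end{equation}
where $\theta'\in\cP_{n-m}$ is the image of $\theta$ when $\tau$ is rescaled to $[0,1]^2$.

An \emph{$n$-family} is a collection $(f_\theta)_{\theta\in\cP_n}$ of functions in $L^8(\R^5)$ with $\widehat{f_\theta}$ supported in $U_\theta$. Such functions are bounded and continuous. For $\tau\in\cP_m$ with $m\le n$ we put
$$f_\tau=\sum_{\theta\in\cP_n(\tau)}f_\theta,\qquad f=f_{[0,1]^2}.$$
By \eqref{group}, the Fourier support of $f_\tau$ lies in $L_\tau([-C,C]^5)$ with $C$ absolute. Let $b$ be the lower left corner of $\tau$. Since $\ker\pi_b$ is orthogonal to the range of $\Phi'(b)$, this support has the following two properties.
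\begin{itemize}
\item[(S1)] It lies within $O(2^{-m})$ of $\Phi(b)$.
\item[(S2)] Its orthogonal projection to $\ker\pi_b$ has diameter $O(4^{-m})$.
\end{itemize}

Fix a nonzero Schwartz function $\varphi\ge0$ on $\R^5$ with Fourier support in the unit ball. For $\alpha>0$ the function $\rho_\alpha=\varphi*(1+|\cdot|)^{-\alpha}$ also has Fourier support in the unit ball, and
\begin{equation}\label{rho}
\rho_\alpha(x)\sim_\alpha(1+|x|)^{-\alpha}.
\end{equation}
Let $W$ be the multiple of $\rho_6$ with integral one, and let $W_R(x)=R^{-5}W(x/R)$. The next two lemmas are standard.

\begin{lemma}\label{orth}
Let $m\le l\le n$, $\tau\in\cP_m$ and $R=2^l$. For every $n$-family,
$$|f_\tau|^2*W_R\lesssim\sum_{\sigma\in\cP_l(\tau)}|f_\sigma|^2*W_R.$$
\end{lemma}

\begin{proof}
Expand $|f_\tau|^2=\sum_{\sigma,\sigma'}f_\sigma\overline{f_{\sigma'}}$. By (S1), the function $(f_\sigma\overline{f_{\sigma'}})*W_R$ vanishes unless $\sigma'$ is one of the $O(1)$ squares within $O(1/R)$ of $\sigma$. For the remaining pairs use $2|f_\sigma f_{\sigma'}|\le|f_\sigma|^2+|f_{\sigma'}|^2$.
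\end{proof}

\begin{lemma}\label{const}
Let $H\subset\R^5$ be a subspace of dimension $d$. Let $F$ be a bounded continuous function on $\R^5$ whose Fourier support is compact and projects to a subset of $H$ of diameter $O(1/R)$. Then for $q\in\{2,8\}$ and $x\in\R^5$,
$$\sup_{y\in H,\ |y|\le R}|F(x+y)|^q\lesssim R^{-d}\int_H|F(x+z)|^q\Big(1+\frac{|z|}R\Big)^{-6}dz.$$
\end{lemma}

\begin{proof}
After modulating $F$, the projection lies in the ball of radius $C/R$ about the origin. Take a Schwartz function $\psi$ on $H$ with $\widehat\psi=1$ on the ball of radius $2C$. Then
$$F(x+y)=R^{-d}\int_HF(x+z)\,\psi\Big(\frac{y-z}R\Big)dz.$$
For $|y|\le R$ we have $|\psi(\frac{y-z}R)|\lesssim(1+\frac{|z|}R)^{-6}$, and H\"older's inequality finishes the proof.
\end{proof}

\section{Linear versus $4$-linear decoupling}

Given an $n$-family and $\tau\in\cP_m$ with $m\le n$, put
$$\mu(\tau)=\big(\#\cP_n(\tau)\big)^{3/4}\Big(\sum_{\theta\in\cP_n(\tau)}\|f_\theta\|_8^8\Big)^{1/4}.$$
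H\"older's inequality shows that
\begin{equation}\label{super}
\sum_{\sigma\in\cP_l(\tau)}\mu(\sigma)\le\mu(\tau),\qquad m\le l\le n.
\end{equation}
Let $D_n$ be the least constant such that every $n$-family satisfies
$$\|f\|_8^8\le D_n\,\mu([0,1]^2)^4=D_n\,2^{6n}\sum_{\theta\in\cP_n}\|f_\theta\|_8^8.$$
The triangle inequality and H\"older's inequality give $D_n\le2^{8n}$. The critical case of Theorem \ref{main} takes the following form.

\begin{theorem}\label{crit}
For every $\epsilon>0$ we have $D_n\lesssim_\epsilon2^{\epsilon n}$.
\end{theorem}

For $\tau\in\cP_m$, the functions with Fourier transforms $\widehat{f_\theta}\circ L_\tau$, $\theta\in\cP_n(\tau)$, form an $(n-m)$-family, by \eqref{group}. Changing variables back, we get
\begin{equation}\label{resc}
\|f_\tau\|_8^8\le D_{n-m}\,\mu(\tau)^4.
\end{equation}

For $k\le m\le n$, let $M_n(m)$ be the least constant such that
$$\int_{\R^5}\prod_{j=1}^4|f_{\tau_j}|^2\le M_n(m)\prod_{j=1}^4\mu(\tau_j)$$
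for all $n$-families and all transverse $\tau_1,\dots,\tau_4\in\cP_m$. It also depends on $K$. We record three simple properties. H\"older's inequality and \eqref{resc} give
\begin{equation}\label{end}
M_n(m)\le D_{n-m}.
\end{equation}
For $\tau\in\cP_k$ we have $|f_\tau|^2\le4^m\sum_{\sigma\in\cP_m(\tau)}|f_\sigma|^2$. Multiplying out four such bounds and using \eqref{super} gives
\begin{equation}\label{start}
M_n(k)\le2^{8m}M_n(m).
\end{equation}
Finally, transverse squares are disjoint, so we may translate the $f_\theta$ with $\theta\subset\tau_j$ by a different vector $y_j$ for each $j$. This produces another $n$-family with the same $\mu$. Averaging against $\prod_jW_R(y_j)$ shows that, for transverse $\tau_j\in\cP_m$ and any $R>0$,
\begin{equation}\label{avg}
\int_{\R^5}\prod_{j=1}^4\big(|f_{\tau_j}|^2*W_R\big)\le M_n(m)\prod_{j=1}^4\mu(\tau_j).
\end{equation}

\begin{proposition}\label{BG}
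There is an absolute constant $C_0$ such that for $n\ge k$,
$$D_n\le C_0D_{n-k}+C_0K^8M_n(k).$$
\end{proposition}

\begin{proof}
For $\tau\in\cP_k$ put $c_\tau(x)=\big(|f_\tau|^2*W_K(x)\big)^{1/2}$. Lemma \ref{const} with $H=\R^5$ applies to each $f_\tau$ by (S1), and gives $|f(x+y)|\lesssim|c(x)|_1$ for $|y|\le K$. Combining this with Lemma \ref{orth},
$$K^{-5}\int_{|y|\le K}|f(x+y)|^8dy\lesssim|c(x)|_1^6\,\big(|f|^2*W_K\big)(x)\lesssim|c(x)|_1^6\,|c(x)|_2^2.$$
Apply Lemma \ref{count} and integrate in $x$. Since $\int c_\tau^8\le\|f_\tau\|_8^8$ by Young's inequality, \eqref{resc} and \eqref{avg} yield
$$\|f\|_8^8\lesssim D_{n-k}\,K^6\sum_{\tau\in\cP_k}\mu(\tau)^4+K^8M_n(k)\sideset{}{^*}\sum\prod_{j=1}^4\mu(\tau_j).$$
By the definition of $\mu$ we have $K^6\sum_\tau\mu(\tau)^4=\mu([0,1]^2)^4$. By \eqref{super}, the last sum is at most $\mu([0,1]^2)^4$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s:proof}

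The main step passes from squares of side $2^{-m}$ to squares of side $2^{-2m}$.

\begin{proposition}\label{double}
For $k\le m\le n/2$ we have
$$M_n(m)\lesssim_KM_n(2m)^{1/2}D_{n-m}^{1/2}.$$
\end{proposition}

\begin{proof}
Fix an $n$-family and transverse $\tau_1,\dots,\tau_4\in\cP_m$ with lower left corners $a_j$. Write $R=4^m$, $f_j=f_{\tau_j}$, $\pi_j=\pi_{a_j}$ and $H_j=\ker\pi_j$. The map $\pi_j:H_j^\perp\to\R^2$ is an isomorphism with Jacobian $\sim1$. For fixed $x\in\R^5$ we can therefore define $G_j$ on $\R^2$ by
$$G_j(\pi_jv)=1_{|v|\le R}\sup_{z\in H_j,\ |z|\le R}|f_j(x+v+z)|^2,\qquad v\in H_j^\perp.$$
Then $|f_j(x+y)|^2\le G_j(\pi_jy)$ whenever $|y|\le R$. By (S2) and Lemma \ref{const}, for $q\in\{1,4\}$,
\begin{align*}
\|G_j\|_q^q&\lesssim R^{-3}\int_{v\in H_j^\perp,\ |v|\le R}\int_{H_j}|f_j(x+v+z)|^{2q}\Big(1+\frac{|z|}R\Big)^{-6}dz\,dv\\
&\lesssim R^2\,\big(|f_j|^{2q}*W_R\big)(x).
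\end{align*}
Insert these bounds in Lemma \ref{LW}. Each $j$ contributes the power $R^{5/4}$, so
$$R^{-5}\int_{|y|\le R}\prod_{j=1}^4|f_j(x+y)|^2dy\lesssim_K\prod_{j=1}^4\big(|f_j|^2*W_R\big)(x)^{1/2}\big(|f_j|^8*W_R\big)(x)^{1/8}.$$
Integrating in $x$ and using H\"older's inequality with $\frac12+4\cdot\frac18=1$, we arrive at
\begin{equation}\label{key}
\int\prod_{j=1}^4|f_j|^2\lesssim_K\Big(\int\prod_{j=1}^4\big(|f_j|^2*W_R\big)\Big)^{1/2}\prod_{j=1}^4\|f_j\|_8.
\end{equation}
By \eqref{resc}, the last product is at most $D_{n-m}^{1/2}\prod_j\mu(\tau_j)^{1/2}$. For the integral on the right we use Lemma \ref{orth} with $l=2m$, multiply out, and apply \eqref{avg} and \eqref{super}:
\begin{align*}
\int\prod_{j=1}^4\big(|f_j|^2*W_R\big)&\lesssim\sum_{\substack{\sigma_j\in\cP_{2m}(\tau_j)\\1\le j\le4}}\int\prod_{j=1}^4\big(|f_{\sigma_j}|^2*W_R\big)\\
&\le M_n(2m)\prod_{j=1}^4\mu(\tau_j).
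\end{align*}
Substituting both estimates in \eqref{key} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Call $\eta>0$ admissible if $D_n\lesssim_\eta2^{\eta n}$ for all $n\ge 0$. The number $8$ is admissible. Suppose that the infimum $\eta_0$ of the admissible numbers is positive. Fix an integer $r\ge18/\eta_0$ and an admissible $\eta<\eta_0+2^{-r}$. Then $\eta'=\eta-2^{-r}$ satisfies $0<\eta'<\eta_0$. Now choose $K=2^k$ so large that $C_0K^{-\eta'}\le\frac12$. For the rest of this proof, constants may depend on $r$, $\eta$ and $K$.

We claim that for $0\le i\le r$,
\begin{equation}\label{iter}
M_n(m)\lesssim2^{\eta(n-im/2)}\qquad\text{whenever }k\le m\le2^{-i}n.
\end{equation}
For $i=0$ this follows from \eqref{end}. If it holds for $i$, and $k\le m\le2^{-i-1}n$, then Proposition \ref{double} gives
$$M_n(m)\lesssim2^{\eta(n-im)/2}\,2^{\eta(n-m)/2}=2^{\eta(n-(i+1)m/2)},$$
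which is the claim for $i+1$.

Let $n\ge2^rk$, and take $i=r$ and $m=\lfloor2^{-r}n\rfloor$. Since $\eta r/2\ge9$, inequalities \eqref{start} and \eqref{iter} give
$$M_n(k)\lesssim2^{8m}\,2^{\eta n-9m}\lesssim2^{\eta'n}.$$
By Proposition \ref{BG} and the choice of $K$, the numbers $d_n=2^{-\eta'n}D_n$ thus satisfy
$$d_n\le\tfrac12d_{n-k}+O(1),\qquad n\ge2^rk.$$
So they are bounded, and $\eta'$ is admissible. This contradicts $\eta'<\eta_0$.
\end{proof}

It remains to interpolate and to insert the weight.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth $\chi$ that is supported in $[-3,3]^5$ and equals $1$ near $[-2,2]^5$. For $\theta\in\cP_n$ define $\psi_\theta$ by $\widehat{\psi_\theta}=\chi\circ L_\theta^{-1}$, so that $\|\psi_\theta\|_1\lesssim1$. Consider the linear operator
$$T:\ell^p(L^p)\to L^p,\qquad T\big((h_\theta)_{\theta\in\cP_n}\big)=\sum_\theta h_\theta*\psi_\theta.$$
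For $p=2$ its norm is $O(1)$, by Plancherel's theorem and the bounded overlap of the $U_\theta$. For $p=8$ it is $O_\epsilon(4^{n(3/8+\epsilon)})$, by Theorem \ref{crit}. For $p=\infty$ it is $O(4^n)$. By the Riesz--Thorin theorem, the norm is $O_\epsilon(4^{n(\gamma_p+\epsilon)})$ for every $p\ge2$.

Let $C_1$ be a large absolute constant. For $N\le C_1^2$ the theorem follows from the triangle inequality. For larger $N$ choose $\delta=2^{-n}$ with $C_1N^{-1/2}\le\delta<2C_1N^{-1/2}$. Assign each $\Delta$ that meets $[0,1]^2$ to one $\theta\in\cP_n$ that it meets. Each $\theta$ receives $O(1)$ squares. Put
$$\omega(x)=\rho_{100/p}\Big(\frac{x-x_B}N\Big),\qquad h_\theta=\omega\sum_{\Delta\text{ assigned to }\theta}Eg_\Delta.$$
By \eqref{rho} we have $\omega^p\sim_pw_B$. The Fourier support of $h_\theta$ lies within $1/N$ of the sets $\Phi(\Delta)$ with $\Delta$ assigned to $\theta$. The map $L_\theta^{-1}$ sends these sets into the $O(1/C_1)$-neighborhood of $\Phi([0,1]^2)\subset[0,1]^5$, and it stretches distances by a factor $O(\delta^{-2})=O(N/C_1^2)$. For $C_1$ large, $\widehat{h_\theta}$ is therefore supported in $L_\theta([-2,2]^5)$. Hence $h_\theta*\psi_\theta=h_\theta$ and $T((h_\theta))=\omega Eg$. Since $4^n\le N$, we conclude that
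\begin{align*}
\|Eg\|_{L^p(w_B)}&\lesssim_{\epsilon,p}N^{\gamma_p+\epsilon}\Big(\sum_\theta\|h_\theta\|_p^p\Big)^{1/p}\\
&\lesssim_pN^{\gamma_p+\epsilon}\Big(\sum_\Delta\|Eg_\Delta\|_{L^p(w_B)}^p\Big)^{1/p}.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{overlap}
In \cite{BD} the theorem is stated for finitely overlapping covers, with the convention that the squares may be taken to form a dyadic partition. If the squares do overlap, $g$ has to be split among them as in Theorem \ref{main}, and $g_\Delta$ cannot be replaced by $g1_\Delta$. For example, suppose that only three squares come near a point $z$, and that near $z$ they coincide with the left half-plane, the upper half-plane and the lower right quadrant. Give $g$ mass $1$ in the upper left quadrant and mass $-1$ in each of the two adjacent quadrants, and let it concentrate at $z$. Then $|Eg|\to1$, while $E(g1_\Delta)\to0$ for every $\Delta$.
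\end{remark}

\begin{thebibliography}{99}

\bibitem{BBFL} J. Bennett, N. Bez, T. C. Flock and S. Lee, \emph{Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. 140 (2018), 543--569.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BD3} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{Optimal mean value estimates for the quadratic Weyl sums in two dimensions}, arXiv:1508.01149.

\bibitem{BD2} J. Bourgain and C. Demeter, \emph{Mean value estimates for Weyl sums in two dimensions}, J. London Math. Soc. 94 (2016), 814--838; arXiv:1509.05388.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

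\bibitem{GLYZK} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021), 1983--1998; arXiv:1912.09798.

\bibitem{GOZZK} S. Guo, C. Oh, R. Zhang and P. Zorin-Kranich, \emph{Decoupling inequalities for quadratic forms}, Duke Math. J. 172 (2023), 387--445; arXiv:2011.09451.

\bibitem{GZ} S. Guo and R. Zhang, \emph{On integer solutions of Parsell--Vinogradov systems}, Invent. Math. 218 (2019), 1--81; arXiv:1804.02488.

\bibitem{GZK} S. Guo and P. Zorin-Kranich, \emph{Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. 360 (2020); arXiv:1811.02207.

\bibitem{Li} Z. K. Li, \emph{An $l^2$ decoupling interpretation of efficient congruencing: the parabola}, Rev. Mat. Iberoam. 37 (2021), 1761--1802; arXiv:1805.10551.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

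\bibitem{OR} I. Oliveira and J. Ramos, \emph{An elementary proof of sharp $\ell^2$ decoupling for the paraboloid in $\R^3$}, arXiv:2612.38022.

\bibitem{PPW} S. T. Parsell, S. M. Prendiville and T. D. Wooley, \emph{Near-optimal mean value estimates for multidimensional Weyl sums}, Geom. Funct. Anal. 23 (2013), 1962--2024.

\end{thebibliography}

\end{document}
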